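\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
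\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The automorphism groups of the Lazebnik--Ustimenko graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key words}: graphs of large girth, coset graphs, root subgroups, automorphism groups.}

\begin{abstract}
Let $D(k,q)$ be the Lazebnik--Ustimenko graph over a field with $q=p^e$ elements, and let $CD(k,q)$ be one of its connected components. We determine the automorphism groups of these graphs for every $k\geq2$ and every prime power $q$. This solves a problem in the survey of Lazebnik and Wang and proves a conjecture of Erskine. For $q\geq3$, and with exactly five exceptional pairs $(k,q)$, the automorphisms of $CD(k,q)$ that preserve its two parts form the semidirect product of a $p$-group acting regularly on the edges with a group of order $e(q-1)^2$. We also decide when the two parts can be exchanged. The proof rests on a general criterion for a $p$-group, generated by two root subgroups of a two-dimensional torus, to be normal in the automorphism group of its coset graph.
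\end{abstract}
\maketitle

\section*{Introduction}

Let $\F$ be a field with $q=p^e$ elements and let $k\geq2$. The graph $D(k,q)$ is the bipartite graph whose parts are two copies of $\F^k$, in which a point $(r_1,\dots,r_k)$ is adjacent to a line $[l_1,\dots,l_k]$ when the first $k-1$ of the following equations hold:
\begin{equation}\label{eq:D}
r_2+l_2=r_1l_1,\quad r_3+l_3=r_1l_2,\quad
r_i+l_i=\begin{cases}r_{i-2}\,l_1,& i\equiv0,1\pmod 4,\\ r_1\,l_{i-2},& i\equiv2,3\pmod4,\end{cases}\quad(i\geq4).
\end{equation}
It is $q$-regular, and its components are all isomorphic to one graph, denoted by $CD(k,q)$. In this paper we compute $\Aut CD(k,q)$, and hence $\Aut D(k,q)$, for all $k$ and $q$.

These graphs were introduced by Lazebnik and Ustimenko \cite{LU95}, who constructed enough automorphisms to prove edge-transitivity and used them to show that the girth is at least $k+4$. The components gave the lower bounds of Lazebnik, Ustimenko and Woldar \cite{LUW95} for the size of a graph without short cycles. They were counted in \cite{LUW96} for odd $q$ and in \cite{LV04} for even $q\geq4$.

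Much less was known about the full automorphism group. Viglione \cite{Vig02} studied it for $D(2,q)$ and $D(3,q)$. These are also the first two Wenger graphs, a family whose automorphism groups were found, under restrictions on $q$, by Cara, Rottey and Van de Voorde \cite{CRV14}. Put
\[m=k-\lfloor(k+2)/4\rfloor+1.\]
On the basis of computations with small parameters, Erskine \cite{Ers17} conjectured that for odd $q>3$
\begin{equation}\label{eq:erskine}
|\Aut CD(k,q)|=\begin{cases}e\,q^{m+1}(q-1)^2,&\text{if }k\equiv3\pmod4,\\ 2e\,q^{m+1}(q-1)^2,&\text{otherwise.}\end{cases}
\end{equation}
The survey of Lazebnik and Wang \cite[Section~6.2]{LW26} records this conjecture and asks for the determination of $\Aut CD(k,q)$ in general (Problem~7 of the arXiv version). We settle both. After the preliminaries, where $CD(k,q)$ is written as the coset graph of a $p$-group $U_k$, the argument has four parts.

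\medskip\noindent\textbf{A normality criterion.}
Section~\ref{sec:criterion} deals with an arbitrary nonabelian $p$-group $U$ generated by two copies $X,Y$ of $(\F,+)$ that can be rescaled independently by automorphisms. The Frattini quotients of the normal closures of $X$ and $Y$ are $\F$-vector spaces of dimension at most $q$. We prove that $U$ is normal in the automorphism group of its coset graph as soon as both dimensions are at most $q-2$ (Theorem~\ref{thm:criterion}). The bound is sharp for $q\geq5$. For $p=2$, a sufficient condition for the same conclusion was given by Hawtin, Praeger and Zhou \cite{HPZ23}. Our criterion applies to every prime and needs no symmetry between $X$ and $Y$. Its proof uses the normal quotient method \cite{GLP04} together with Guralnick's theorem on subgroups of prime power index, a combination found in Li's work \cite{Li01}. It therefore depends on the classification of finite simple groups.

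\medskip\noindent\textbf{Root subgroups.}
In Section~\ref{sec:roots} we place $U_k$ in a quotient of a subgroup of $\SL_2(\F[[s]])$. Commutators of root elements show that the two dimensions above are at most $3$ for odd $q$ and at most $5$ for even $q$, whatever the value of $k$. With a separate argument for $q=3,4$, this proves that for $q\geq3$ the group $U_k$ is normal in $\Aut CD(k,q)$ unless $(k,q)$ is $(3,3)$ or $(7,3)$ (Proposition~\ref{prop:normal}).

\medskip\noindent\textbf{The edge stabilizer.}
Section~\ref{sec:stabilizer} determines the automorphisms of $U_k$ that preserve $\{X,Y\}$. Those normalizing $X$ and $Y$ are rescalings composed with field automorphisms, except for $(k,q)=(3,4)$, $(4,4)$ and $(4,8)$ (Proposition~\ref{prop:A}). Proposition~\ref{prop:swap} decides when $X$ and $Y$ can be exchanged.

\medskip\noindent\textbf{The full group and Erskine's conjecture.}
The complete answer is Theorem~\ref{thm:main}. We deduce \eqref{eq:erskine}, as well as the list of the graphs $D(k,q)$ that are not vertex-transitive.

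\section{Preliminaries}\label{sec:prelim}

Groups act on the left and $[g,h]=ghg^{-1}h^{-1}$. For a finite group $H$, we write $H'$ for the derived subgroup, $\gamma_j(H)$ for the lower central series, $\Phi(H)$ for the Frattini subgroup and $O_p(H)$ for the largest normal $p$-subgroup. We will use that a normal $p$-subgroup acts trivially on every irreducible module in characteristic $p$. The set of neighbors of a vertex $z$ of a graph $\Gamma$ is $\Gamma(z)$.

\subsection{Coset graphs}
Let $X,Y$ be nontrivial subgroups of a finite group $U$ with $X\cap Y=1$. The coset graph $\Gamma=\Gamma(U)$ has vertex set $U/X\sqcup U/Y$ and edges $\{uX,uY\}$, $u\in U$. The group $U$ acts on it, regularly on the edges. We denote by $v$ and $w$ the vertices $X$ and $Y$, and by $\eps$ the edge joining them. Each component of $\Gamma$ is isomorphic to $\Gamma(\langle X,Y\rangle)$.

Assume that $U=\langle X,Y\rangle$, so that $\Gamma$ is connected. Let $\Aut^+\Gamma$ be the group of automorphisms that preserve each part. Let $\widehat A(U)$ be the group of automorphisms of $U$ that preserve $\{X,Y\}$, and let $A(U)$ be its subgroup normalizing $X$ and $Y$. Both act on $\Gamma$ and stabilize $\eps$. The next two lemmas are standard; compare \cite{God81} and \cite{GLP04}.

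\begin{lemma}\label{lem:normalizer}
The normalizer of $U$ in $\Aut\Gamma$ is $U\rtimes\widehat A(U)$, and its normalizer in $\Aut^+\Gamma$ is $U\rtimes A(U)$.
\end{lemma}

\begin{proof}
Since $U$ is regular on edges, it suffices to consider an element $g$ of the normalizer that stabilizes $\eps$. As $U_v=X$ and $U_w=Y$, conjugation by $g$ is some $\theta\in\widehat A(U)$. Then $g(u\eps)=\theta(u)\eps$ for all $u\in U$, so $g=\theta$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U\leq G\leq\Aut^+\Gamma$, with $G_v$ primitive on $\Gamma(v)$ and $G_w$ primitive on $\Gamma(w)$. Let $E$ be a normal subgroup of $G$ with $E_\eps\neq1$. Then, after possibly exchanging $X$ and $Y$, the group $E_w$ is transitive on $\Gamma(w)$ and $E$ is transitive on $U/X$.
\end{lemma}

\begin{proof}
If $E_v=E_\eps=E_w$, this subgroup is normal in $\langle G_v,G_w\rangle=G$, so it fixes every edge and is trivial. Hence we may assume that $E_w\neq E_\eps$. Then $E_w$ is transitive on $\Gamma(w)$ by primitivity. The same holds at every vertex of $U/Y$, and connectedness gives the last assertion.
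\end{proof}

\subsection{Permutation groups of prime power degree}
The classification of finite simple groups enters only through the following two results. The second is due to M\"uller, and we quote it from \cite{Jon14}.

\begin{theorem}[{Guralnick, \cite[Theorem~1 and Corollary~2]{Gur83}}]\label{thm:guralnick}
A proper subgroup of prime power index in a nonabelian finite simple group is maximal.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2(2)]{Jon14}}]\label{thm:mueller}
Let $R$ be a primitive group of degree $n$ that contains an $(n-1)$-cycle and does not contain $\Alt(n)$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\AGL_d(r)\leq R\leq\mathrm{A\Gamma L}_d(r)$, with $n=r^d$ and $r$ a prime power;
\item $R$ is $\mathrm{PSL}_2(r)$ or $\mathrm{PGL}_2(r)$, with $n=r+1$ and $r\geq5$ prime;
\item $R$ is $M_{11}$, $M_{12}$ or $M_{24}$, with $n=12$, $12$ or $24$.
\end{enumerate}
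\end{theorem}

\begin{lemma}\label{lem:overgroups}
If $\AGL_1(\F)\leq R\leq\Sym(\F)$, then either the translation group is normal in $R$, or $q\geq5$ and $R\geq\Alt(\F)$.
\end{lemma}

\begin{proof}
For $q\leq4$ the translation group $X$ is normal in $\Sym(\F)$. Let $q\geq5$, suppose that $R\not\geq\Alt(\F)$, and apply Theorem~\ref{thm:mueller}. Case (c) is excluded by the degree. In case (b), $X$ would be elementary abelian of order $2^e\geq8$, whereas the Sylow $2$-subgroups of $R$ are dihedral. In case (a), $R$ has a regular normal subgroup $V$. The stabilizer of $0$ in the $p$-group $VX$ is normalized by $\F^\times$, so its orbits on $\F\smallsetminus\{0\}$ have a common length. This length divides $q-1$, hence equals $1$. Thus $V=X$.
\end{proof}

\subsection{The graphs $D(k,q)$ as coset graphs}
List the nonempty alternating words in two letters $\xi,\eta$ by increasing length, putting first the word that starts with $\eta$:
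\[\omega_{-1}=\eta,\quad\omega_0=\xi,\quad\omega_1=\eta\xi,\quad\omega_2=\xi\eta,\quad\omega_3=\eta\xi\eta,\quad\omega_4=\xi\eta\xi,\quad\dots\]
For $i\geq1$ we have $\omega_i=\omega_{i-2}\xi$ if $i\equiv0,1\pmod4$, and $\omega_i=\omega_{i-2}\eta$ if $i\equiv2,3\pmod4$. The monomial algebra
\[\mathcal A_k=\F\langle\xi,\eta\rangle/(\xi^2,\ \eta^2,\ \omega_i\text{ for }i>k)\]
has basis $1,\omega_{-1},\dots,\omega_k$. Its elements $g=1+\sum c_i\omega_i$ form a $p$-group, and $g\mapsto c_1+c_2-c_{-1}c_0$ is a homomorphism from this group onto $(\F,+)$. The kernel $W_k$ has order $q^{k+1}$ and contains
\[X=\{x(a)=1+a\xi\mid a\in\F\},\qquad Y=\{y(b)=1+b\eta\mid b\in\F\}.\]
We set $U_k=\langle X,Y\rangle$. Indexing the coordinates of $D(k,q)$ by words is an idea of \cite{CTW17}. For $k\equiv3\pmod4$, a coset description by $2\times2$ matrices, close to the one used here and in Section~\ref{sec:roots}, is given by Yang, Cai, Zhang and Sun \cite{YCZS26}.

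\begin{lemma}\label{lem:model}
We have $D(k,q)\cong\Gamma(W_k)$. Hence $D(k,q)$ is a disjoint union of $q^{k+1}/|U_k|$ copies of $CD(k,q)\cong\Gamma(U_k)$.
\end{lemma}

\begin{proof}
Given $g=1+\sum c_i\omega_i\in W_k$, put $r_1=c_{-1}$, $l_1=c_0$ and, for $2\leq i\leq k$,
\[(r_i,l_i)=\begin{cases}(c_0c_{i-2}-c_i,\ c_i),&i\equiv0,1\pmod4,\\ (c_i,\ c_{-1}c_{i-2}-c_i),&i\equiv2,3\pmod4.\end{cases}\]
The equation of $W_k$ says that $l_2=c_1$, and \eqref{eq:D} follows. We obtain an injective map from $W_k$ to the edge set of $D(k,q)$, which is bijective because both sets have $q^{k+1}$ elements. Right multiplication by $x(a)$ adds $a$ to $c_0$, adds $ac_{i-2}$ to $c_i$ for positive $i\equiv0,1\pmod4$, and changes nothing else. So it leaves the point $(r_i)$ unchanged. Likewise, right multiplication by $y(b)$ leaves the line $[l_i]$ unchanged. As every vertex lies on $q$ edges, the points correspond to $W_k/X$ and the lines to $W_k/Y$.
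\end{proof}

\section{A normality criterion for coset graphs}\label{sec:criterion}

From now until the end of Section~\ref{sec:stabilizer} we assume that $q\geq3$. Let $T=(\F^\times)^2$, with factors $T_X=\F^\times\times1$ and $T_Y=1\times\F^\times$.

\begin{definition}
A \emph{toral group} is a finite $p$-group $U$ with two injective homomorphisms $x,y\colon(\F,+)\to U$, whose images $X,Y$ generate $U$, such that each $(\lambda,\mu)\in T$ defines an automorphism $x(a)\mapsto x(\lambda a)$, $y(b)\mapsto y(\mu b)$ of $U$.
\end{definition}

Fix a toral group $U$ and write $\Phi=\Phi(U)$. As $\F_p[T]$-modules, $X$ and $Y$ are irreducible and not isomorphic. In particular $X\cap Y=1$, and neither of them generates $U$, so neither lies in $\Phi$. It follows that $U/\Phi\cong X\times Y$ and $\Phi=U'$. The normal closures of $X$ and $Y$ are
\[M_X=X\Phi\qquad\text{and}\qquad M_Y=Y\Phi.\]
Put $y^{(a)}(b)=x(a)y(b)x(-a)$ and $Y^{(a)}=y^{(a)}(\F)$. The subgroups $Y^{(a)}$ generate a subgroup normalized by $X$ and $Y$, which is therefore $M_Y$. Hence we have a surjective homomorphism
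\[\F^{\F}\longrightarrow M_Y/\Phi(M_Y),\qquad(b_a)_{a\in\F}\longmapsto\prod_a y^{(a)}(b_a).\]
Its kernel $Z_Y$ is stable under $T_Y$, so it is an $\F$-subspace. Let $d_Y$ be its codimension; thus $|M_Y:\Phi(M_Y)|=q^{d_Y}$. We define $d_X$ symmetrically.

Since $\Phi(M_Y)\leq\Phi$, each $Y^{(a)}$ embeds in $M_Y/\Phi(M_Y)$. If $d_Y=1$, then $M_Y=Y$ and $\Phi=1$. So $2\leq d_X,d_Y\leq q$ when $U$ is nonabelian.

In the rest of this section $U$ is a nonabelian toral group, and
\[\Gamma=\Gamma(U),\qquad G=\Aut^+\Gamma,\qquad B=N_G(U)=U\rtimes A(U),\qquad Q=O_p(G).\]
We identify $\Gamma(v)$ with $\F$ by writing $w_a=x(a)w$. Then $XT_X$ acts on $\Gamma(v)$ as $\AGL_1(\F)$ and $T_Y$ acts trivially. In particular, $G_v$ and $G_w$ are $2$-transitive on $\Gamma(v)$ and $\Gamma(w)$.

\subsection{The normalizer of $M_Y$}\label{subsec:M}
Write $M=M_Y$ and $N=N_G(M)$, so that $B\leq N$. The group $M$ is regular on $U/X$, and its stabilizer at $w_a$ is $Y^{(a)}$. Thus $N=M\rtimes N_v$, and $\Gamma$ is the incidence graph between $M$ and $\bigsqcup_aM/Y^{(a)}$. In particular, every automorphism of $M$ permuting the subgroups $Y^{(a)}$ comes from an element of $N_v$.

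Let $R\leq\Sym(\F)$ be the group induced by $N_v$ on $\Gamma(v)$, and let $K$ be the kernel of this action. For $g\in N_v$ we have
\[g\,y^{(a)}(b)\,g^{-1}=y^{(g(a))}(g_a(b))\qquad\text{with }g_a\in\GL_{\F_p}(\F).\]
This defines an $\F_p$-linear action of $N_v$ on $\F^\F$ that preserves $Z_Y$. It is faithful, since an element that centralizes $M$ and fixes $v$ and all the $w_a$ fixes every vertex. The group $XT_X$ acts by permutation matrices, and $T_Y\leq K$ acts by scalars. Note that $X$ centralizes an element $\kappa\in K$ exactly when $\kappa_a$ is independent of $a$.

\begin{lemma}\label{lem:XK}
Suppose that $X$ centralizes $K$, and that $q\leq4$ or $d_Y\leq q-2$. Then $N=B$.
\end{lemma}

\begin{proof}
The map $\kappa\mapsto\kappa_0$ embeds $K$ in $\GL_{\F_p}(\F)$, and the image contains $\F^\times$. So $O_p(K)=1$ and $X=O_p(XK)$. If the translation group is normal in $R$, then $XK$ is normal in $N_v$. Hence so is $X$, and $U=MX$ is normal in $N$.

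By Lemma~\ref{lem:overgroups}, it remains to exclude the case where $q\geq5$ and $R\geq\Alt(\F)$. The centralizer of $K$ in $N_v$ is normal and contains $X$, so its image in $R$ contains $\Alt(\F)$. The same is then true of the centralizer $C$ of $T_Y$ in $N_v$. Now $C$ acts on $\F^\F$ by monomial matrices over $\F$, and $C\cap K=T_Y$. Taking the product of the nonzero entries is a homomorphism $\nu\colon C\to\F^\times$, which sends the scalar $\mu$ to $\mu^q=\mu$. Therefore $C=T_Y\times\ker\nu$, and $\ker\nu$ has a subgroup $S$ that maps isomorphically onto $\Alt(\F)$.

The stabilizer of $w_0$ in $S$ is $\Alt(q-1)$. It has no nontrivial homomorphism to $\F^\times$: it is perfect for $q>5$, and for $q=5$ its abelianization has order $3$. So the $S$-orbit of the basis vector indexed by $0$ is a basis $(\delta_a)_{a\in\F}$ of $\F^\F$, which $S$ permutes naturally.

Since $\dim Z_Y\geq2$, some $f\in Z_Y$ has nonconstant coordinates in this basis. For a suitable $3$-cycle $c$, the vector $f'=f-cf$ is nonzero and is supported on at most three points. Take $a$ in its support and two points $b,b'$ outside it. Then $f'-(a\,b\,b')f'$ is a nonzero multiple of $\delta_a-\delta_b$. Hence $Z_Y$ contains all such differences and $d_Y\leq1$, a contradiction.
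\end{proof}

\begin{proposition}\label{prop:NM}
If $d_Y\leq q-2$, or if $q\leq4$ and $d_Y\leq q-1$, then $N=B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:XK}, it suffices to show that $X$ centralizes $K$. We have $Z_Y\neq0$. Choose $0\neq z\in Z_Y$ of minimal support. This support has at least two elements, because each $Y^{(a)}$ embeds in $M/\Phi(M)$. Given $a\neq0$, we may use $XT_X$ to arrange that it contains $0$ and $a$.

The elements of $Z_Y$ supported inside the support of $z$ are the multiples of $z$, so $K$ preserves $\F z$. Comparing the coordinates $0$ and $a$, we get
\[\kappa_a=c_a\,\kappa_0\,c_a^{-1}\quad\text{for all }\kappa\in K,\qquad\text{where }c_a=z_a/z_0\in\F^\times.\]
Thus $\kappa\mapsto\kappa_0$ is injective. Since $(x(-a)\kappa x(a))_0=\kappa_a$, this embedding turns conjugation by $x(-a)$ into conjugation by $c_a$. The order of this automorphism of $K$ divides both $p$ and $q-1$, so it is trivial.
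\end{proof}

For the two smallest fields we also need to understand the case $d_Y=q$.

\begin{definition}
We say that $M_Y$ is \emph{loose} if $d_Y=q$ and, for every $(\lambda_a)\in(\F^\times)^\F$, there is an automorphism of $M_Y$ with $y^{(a)}(b)\mapsto y^{(a)}(\lambda_ab)$ for all $a,b$. The definition for $M_X$ is symmetric.
\end{definition}

\begin{lemma}\label{lem:loose}
If $q\leq4$ and $N\neq B$, then $M_Y$ is loose.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:NM} gives $d_Y=q$, and Lemma~\ref{lem:XK} shows that $X$ does not centralize $K$. Put $D=K\cap(\F^\times)^\F$. We claim that $D\neq T_Y$. For $q=3$ this is clear, since $D=K$.

Let $q=4$, so that $\GL_{\F_2}(\F)\cong\Sym(3)$ contains $\F^\times$ with index $2$, and suppose that $D=T_Y$. If some $\kappa\in K$ had components both inside and outside $\F^\times$, its commutator with a generator of $T_Y$ would lie in $D\smallsetminus T_Y$. Hence $|K:T_Y|\leq2$. If the index is $2$, then the $2$-group $X$ centralizes one of the three elements of $K\smallsetminus T_Y$. In either case $X$ centralizes $K$, a contradiction.

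Finally, $(\F^\times)^\F/T_Y$ is irreducible under $XT_X$. For $q=3$ it is the natural module of $\GL_2(2)$. For $q=4$ it is the sum over $\F_3$ of the three nontrivial characters of $X$, which $T_X$ permutes transitively. Hence $D=(\F^\times)^\F$.
\end{proof}

\subsection{The largest normal $p$-subgroup}

\begin{lemma}\label{lem:Q}
The group $Q$ is one of $U$, $M_X$, $M_Y$, or else it is contained in $\Phi$.
\end{lemma}

\begin{proof}
The group $A(U)$ acts faithfully on $X\times Y$ and irreducibly on each factor, so $O_p(B)=U$. The normalizer of $U$ in the $p$-group $QU$ is $(Q\cap B)U$. This is a normal $p$-subgroup of $B$, so it equals $U$. Hence $QU=U$.

The $T$-submodule $Q\Phi/\Phi$ of $X\times Y$ is $1$, $X$, $Y$ or $X\times Y$. In the last case $Q=U$. If it is $Y$, then $Q\leq M_Y$ and $QX\Phi=U$. So $QX=U$, and comparing orders gives $Q=M_Y$. The case of $X$ is symmetric.
\end{proof}

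\begin{proposition}\label{prop:Q}
If $q\leq4$, or if $d_X,d_Y\leq q-2$, then $Q$ is not contained in $\Phi$.
\end{proposition}

\begin{proof}
Suppose that $Q\leq\Phi$. Then $\overline U=U/Q$ is toral, its coset graph $\overline\Gamma$ is the quotient of $\Gamma$ by $Q$, and $\Gamma\to\overline\Gamma$ is a covering. We keep the notation $X,Y,v,w,w_a,\eps$ in the quotient. An element of $G$ that acts trivially on $\overline\Gamma$ and fixes a vertex of $\Gamma$ is trivial, by connectedness. Hence $\overline G=G/Q$ acts faithfully on $\overline\Gamma$. Moreover $O_p(\overline G)=1$.

Let $E$ be a minimal normal subgroup of $\overline G$. The edge set and the two parts of $\overline\Gamma$ are $\overline G$-orbits of $p$-power size, so all orbits of $E$ on them have $p$-power size. Thus $p$ divides $|E|$. Since $E$ is not a $p$-group, we have
\[E=L_1\times\dots\times L_n\]
with nonabelian simple factors permuted transitively by $\overline G$, and $E_\eps\neq1$. By Lemma~\ref{lem:local} we may assume that $E_w$ is transitive on $\overline\Gamma(w)$ and that $E$ is transitive on $\Omega=\overline U/X$. By minimality, $E$ is faithful on $\Omega$.

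For $z\in\{v,w,\eps\}$, the subgroup $E_z\cap L_i$ has $p$-power index in $L_i$. By Theorem~\ref{thm:guralnick} it is either $L_i$ or maximal in $L_i$, so it is self-normalizing in $L_i$. It is normalized by the projection of $E_z$ to $L_i$, and therefore $E_z=\prod_i(E_z\cap L_i)$. Each $H_i=E_v\cap L_i$ is proper by faithfulness, so $E_\eps\cap L_i=H_i$ by maximality. Likewise $E_w\cap L_i$ is $H_i$ or $L_i$. In particular
\[\Omega=\Omega_1\times\dots\times\Omega_n,\qquad\Omega_i=L_i/H_i.\]

The group $\overline G$ preserves the Hamming distance on $\Omega$, since it permutes the $L_i$. The set $\overline\Gamma(w)=E_wv$ is obtained from $v$ by varying freely the coordinates $i$ with $L_i\leq E_w$. As $\overline G_w$ is $2$-transitive on this set, there is exactly one such $i$. It follows that $|\Omega_i|=q$, so $q\geq5$ and $d_X,d_Y\leq q-2$. It also follows that every vertex of $\overline U/Y$ is fixed by exactly one factor of $E$. The resulting map $\overline\Gamma(v)\to\{L_1,\dots,L_n\}$ is $\overline G_v$-equivariant, and it is surjective because $\overline G=E\,\overline G_v$. By primitivity, $n=1$ or $n=q$.

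Suppose that $n=1$. Then $|\Omega|=q$, so $Q=\Phi$ and $\overline U=X\times Y$. The normal subgroup $E$ fixes $\overline U/Y$ pointwise, while $X$ fixes $\Omega$ pointwise. So $E$ centralizes $X$, and the preimage of $E$ in $G$ normalizes $M_X$. By Proposition~\ref{prop:NM}, applied to $M_X$, the group $E$ normalizes $\overline U$. Then $[E,\overline U]\leq E\cap\overline U\leq O_p(E)=1$. Thus $E$ centralizes the abelian group $Y$, which is regular on $\Omega$. This forces $E$ to be abelian, a contradiction.

Suppose that $n=q$, and index the factors by $\F$ so that $L_a$ fixes $w_a$. The group $T_X$ permutes the $L_a$ with $a\neq0$ regularly. The $p$-group $Y$ normalizes $L_0$ and commutes with $T_X$, so it normalizes every $L_a$. So does $T_Y$, which fixes every $w_a$. Hence $YT_Y$ acts on $\Omega$ coordinatewise.

Let $v_a\in\Omega_a$ be the coordinates of $v$. Since $T_Y$ commutes with $X$, it is transitive on $\overline\Gamma(w_a)\smallsetminus\{v\}$, and hence on $\Omega_a\smallsetminus\{v_a\}$. Let $a\neq0$. Then $Y$ fixes $v_a$, because $Yv=L_0v$. As $T_Y$ normalizes $Y$, the orbits of $Y$ on $\Omega_a\smallsetminus\{v_a\}$ have a common length dividing $q-1$. So $Y$ acts trivially on $\Omega_a$. Conjugating by $X$, we see that each $Y^{(a)}$ acts regularly on $\Omega_a$ and trivially on the other coordinates. Thus $M_Y$ induces on $\Omega$ an elementary abelian group of order $q^q$, contrary to $d_Y\leq q-2$.
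\end{proof}

\begin{theorem}\label{thm:criterion}
Let $U$ be a nonabelian toral group over $\F$, with coset graph $\Gamma$.
\begin{enumerate}[(i)]
\item If $d_X,d_Y\leq q-2$, then $\Aut\Gamma=U\rtimes\widehat A(U)$.
\item If $q\in\{3,4\}$, then either $\Aut\Gamma=U\rtimes\widehat A(U)$, or $O_p(\Aut^+\Gamma)$ is one of $M_X,M_Y$ and is loose.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Q} and Proposition~\ref{prop:Q}, $Q$ is $U$, $M_X$ or $M_Y$. If $Q=U$, then $U$ is characteristic in $G$, hence normal in $\Aut\Gamma$, and Lemma~\ref{lem:normalizer} applies. Otherwise $U$ is not normal in $G$ and, say, $Q=M_Y$, so that $N=G\neq B$. In case (i) this contradicts Proposition~\ref{prop:NM}. In case (ii) we apply Lemma~\ref{lem:loose}.
\end{proof}

\begin{example}
For $q\geq5$ the bound in (i) is sharp. Let $M$ be the quotient of $\F^\F$ by the constant vectors, let $X=\F$ act by translating the coordinates, and let $Y$ be the image of the coordinate $0$. Then $U=M\rtimes X$ is toral and $d_Y=q-1$. Viewing $\F^\F$ as the group algebra $\F[X]$, with augmentation ideal $J$, we find $d_X\leq1+\dim J/J^2=1+e\leq q-2$. The whole group $\Sym(\F)$ acts on $M$, permuting the $Y^{(a)}$. So $X$ is not normal in $G_v$, and $U$ is not normal in $G$.
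\end{example}

\section{Root subgroups and the normality of $U_k$}\label{sec:roots}

Rescaling $\xi$ and $\eta$ shows that $U=U_k$ is toral. It is nonabelian because $\xi\eta\neq\eta\xi$ in $\mathcal A_k$. We now check the hypotheses of Theorem~\ref{thm:criterion}.

\subsection{A matrix description}
Let $P$ be the group of matrices $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL_2(\F[[s]])$ with $\alpha,\delta\in1+s^2\F[[s^2]]$ and $\beta,\gamma\in s\F[[s^2]]$. Each of its elements is a product $\by(\gamma)\bh(\alpha)\bx(\beta)$ of elements of $P$ of the form
\[\bx(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad\by(\gamma)=\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix},\qquad\bh(\alpha)=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix}.\]
Matrix multiplication gives
\begin{gather}
[\bh(\alpha),\bx(\beta)]=\bx\big((\alpha^2-1)\beta\big),\qquad[\bh(\alpha),\by(\gamma)]=\by\big((\alpha^{-2}-1)\gamma\big),\label{eq:hx}\\
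[\bx(\beta),\by(\gamma)]=\bx(-\beta^2\gamma/\delta)\,\bh(1/\delta)\,\by(\beta\gamma^2/\delta),\qquad\text{where }\delta=1-\beta\gamma.\label{eq:xy}
\end{gather}
For $a\in\F$, put $x_n(a)=\bx(as^n)$ and $y_n(a)=\by(as^n)$ for odd $n$, and $h_n(a)=\bh(1+as^n)$ for even $n$. Let $P_n=\{g\in P\mid g\equiv1\bmod s^n\}$. Then $[P_i,P_j]\leq P_{i+j}$. The quotient $P_n/P_{n+1}$ is $\F^2$ for odd $n$, parametrized by $x_n,y_n$, and it is $\F$ for even $n$, parametrized by $h_n$. Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is an involution $\tau$ of $P$ that exchanges $\bx(\beta)$ and $\by(\beta)$.

Setting $\xi=\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)$ and $\eta=\left(\begin{smallmatrix}0&0\\s&0\end{smallmatrix}\right)$, we can write each element of $P$ uniquely as a series $1+\sum c_i\omega_i$. Truncation is then a homomorphism $P\to W_k$, which sends $x_1(a)$ to $x(a)$ and $y_1(b)$ to $y(b)$. For $a\neq0$, the first nonzero $c_i$ has index $2n-3$ in $y_n(a)$ and $h_n(a)$, and index $2n-2$ in $x_n(a)$. We say that one of these families \emph{survives} if this index is at most $k$:
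\[\begin{array}{c|cccccccccc}
\text{family}&y_1&x_1&h_2&y_3&x_3&h_4&y_5&x_5&h_6&\cdots\\ \hline
\text{index}&-1&0&1&3&4&5&7&8&9&\cdots
\end{array}\]
The missing indices, those congruent to $2$ modulo $4$, never occur as the first nonzero index of an element of $P$, because the determinant is $1$. So the image of $P$ in $W_k$ has order $q^{k+2-\lfloor(k+2)/4\rfloor}=q^{m+1}$. We use the same symbols for the elements above and for their images in $W_k$, and $\overline P_n$ denotes the image of $P_n$.

The value of $|U_k|$ in the next lemma is equivalent to the count of components in \cite{LUW96,LV04}.

\begin{lemma}\label{lem:series}
If $q$ is odd, then $\gamma_j(U)=\overline P_j$ for all $j\geq1$. If $q$ is even, then $\gamma_j(U)=\overline P_{2j-2}$ for all $j\geq3$, and
\begin{equation}\label{eq:class2}
[x(a),y(b)]\equiv h_2(ab)\,y_3(ab^2)\,x_3(a^2b)\pmod{\overline P_4}.
\end{equation}
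For $q=4$, the group $U'/\overline P_4$ consists of the classes of the elements $h_2(c)y_3(d)x_3(d^2)$, with $c,d\in\F$. We have $U=\overline P_1$ and $|U|=q^{m+1}$, unless $q=4$ and $k\geq4$, in which case $|U|=4^m$.
\end{lemma}

\begin{proof}
Let $q$ be odd. Modulo $P_{j+2}$ we have $[x_1(1),y_j(a)]\equiv h_{j+1}(a)$ for odd $j$, and $[h_j(a),x_1(1)]\equiv x_{j+1}(2a)$, $[h_j(a),y_1(1)]\equiv y_{j+1}(-2a)$ for even $j$. By induction, $\overline P_j\leq\gamma_j(U)\overline P_{j+1}$ for all $j$. As $\overline P_j=1$ for large $j$, we get $\overline P_j\leq\gamma_j(U)$. The reverse inclusion is clear.

Let $q$ be even. For even $n$, each element of $P_n$ is a scalar matrix modulo $s^{n+1}$. So $[P,P_n]\leq P_{n+2}$, and $\gamma_j(U)\leq\overline P_{2j-2}$ for $j\geq2$. Formula \eqref{eq:xy} gives \eqref{eq:class2} and, for odd $n\geq3$,
\begin{equation}\label{eq:higher}
[x_1(a),y_n(b)]\equiv h_{n+1}(ab)\,x_{n+2}(a^2b),\qquad[x_n(a),y_1(b)]\equiv h_{n+1}(ab)\,y_{n+2}(ab^2)
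\end{equation}
modulo $P_{n+3}$. Recall that $a\otimes b\mapsto(ab^{2^i})_{i\in\ZZ/e}$ is an isomorphism $\F\otimes_{\F_2}\F\to\F^e$. Hence the vectors $(ab,ab^2)$ generate $\F^2$ additively, and so do the vectors $(ab,a^2b)$. The vectors $(ab,ab^2,a^2b)$ generate $\F^3$ if $q\geq8$, and they generate $\{(c,d,d^2)\}$ if $q=4$.

In both cases, for each $d$ the group $U'$ contains an element congruent to $y_3(d)x_3(d^2)$ modulo $\overline P_4$. Taking its commutators with $X$ and $Y$, and using \eqref{eq:higher}, we find $\overline P_4\leq\gamma_3(U)\overline P_6$. The same formulas give $\overline P_{2j-2}\leq\gamma_j(U)\overline P_{2j}$ for all $j\geq3$ by induction, whence $\gamma_j(U)=\overline P_{2j-2}$. Now \eqref{eq:class2} determines $U'/\overline P_4$, and the order of $U$ follows from $|U:U'|=q^2$.
\end{proof}

\subsection{The normal closures of $X$ and $Y$}
Exchanging $X$ and $Y$ amounts to composing the truncation with $\tau$, which exchanges $x_n$ and $y_n$ in the table above. In the next two proofs we therefore consider only $M=M_Y$, and allow either truncation.

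\begin{lemma}\label{lem:d}
We have $d_X,d_Y\leq3$ if $q$ is odd, and $d_X,d_Y\leq5$ if $q$ is even.
\end{lemma}

\begin{proof}
There is nothing to prove for $q=4$. Otherwise $U=\overline P_1$, so $M$ consists of the elements $\by(\gamma)\bh(\alpha)\bx(\beta)$ with $s^3\mid\beta$. For $\alpha=1+s^2$, the series $\alpha^{\pm2}-1$ have order $c$, where $c=2$ for odd $q$ and $c=4$ for even $q$. By \eqref{eq:hx}, $M'$ contains all $\by(\gamma)$ with $s^{1+c}\mid\gamma$ and all $\bx(\beta)$ with $s^{3+c}\mid\beta$. When $s^3\mid\beta$, the two outer factors in \eqref{eq:xy} are of this form. So $M'$ also contains all $\bh(\alpha)$ with $\alpha\equiv1\bmod s^4$. Thus $M/M'$ is generated by the images of $y_1,h_2,x_3$ for odd $q$, and by those of $y_1,y_3,h_2,x_3,x_5$ for even $q$. Each image is a subgroup of order at most $q$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $q\in\{3,4\}$. Then $M_Y$ is not loose, and $M_X$ is loose if and only if $q=3$ and $k\in\{3,7\}$. In these two cases $|M_X|$ is $3^3$ and $3^6$ respectively, and the normalizer of $M_X$ in $\Aut^+\Gamma(U_k)$ is $M_X\rtimes(C_2\wr\Sym(3))$.
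\end{lemma}

\begin{proof}
Put $t=s^2$. After conjugation by $\operatorname{diag}(1,s)$, a matrix representing $g\in M$ takes the form $1+t\,\ell(g)+O(t^2)$, with $\ell(g)\in\mathfrak{sl}_2(\F)$. In this form, the lower left, diagonal and upper right entries of the coefficient of $t^j$ correspond to $y_{2j-1}$, $h_{2j}$ and $x_{2j+1}$. If $x_3$ survives, then $\ell\colon M\to\mathfrak{sl}_2(\F)$ is a well-defined homomorphism, with
\[\ell(y^{(a)}(b))=b\Lambda_a,\qquad\Lambda_a=\begin{pmatrix}a&-a^2\\1&-a\end{pmatrix}.\]
Suppose that $M$ is loose, and identify $M/\Phi(M)$ with $\F^\F$.

Let $q=4$. By Lemma~\ref{lem:series}, $M$ contains $\overline P_4$ and the elements $h_2(a)$, and $|M:\overline P_4|\leq4^3$. If $x_5$ does not survive, then $\overline P_4$ is generated by the elements $h_2(a)^2=h_4(a^2)$ and $[h_2(1),y_1(b)]=y_5(b)$. It then lies in $\Phi(M)$, contrary to $d_Y=4$. So $x_5$ survives, and so do $x_3$ and $h_4$.

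For $g\in M$ we have
\[g^2=1+(g-1)^2=1+t^2\det\ell(g)+O(t^3).\]
Since $\Phi(M)$ is generated by squares, its elements are represented by matrices that are scalar modulo $t^3$. Therefore the involution $x_5(1)$ is not in $\Phi(M)$. It commutes with $X$, so its class in $\F^\F$ is a constant vector with some value $b\neq0$. Take $\zeta\in\F\smallsetminus\F_2$, and let $g$ be the image of $x_5(1)$ under the automorphism with $\lambda_0=\lambda_1=\zeta$ and the other two $\lambda_a$ equal to $1$. As $\ell(x_5(1))=0$, we get
\[\ell(g)=(\zeta+1)b\,(\Lambda_0+\Lambda_1)=(\zeta+1)b\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]
Hence $g^2\neq1$, a contradiction.

Let $q=3$. By the proof of Lemma~\ref{lem:d}, $x_3$ survives and $\ell$ identifies $M/\Phi(M)$ with $\mathfrak{sl}_2(\F)$. We have $\ell(x_3(1))=\Lambda_0+\Lambda_1+\Lambda_{-1}$. The automorphism with $\lambda_0=-1$ and $\lambda_{\pm1}=1$ sends $x_3(1)$ to an element $g$ of order $3$ with
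\[\ell(g)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g^3=1+(g-1)^3=1+t^3\ell(g)+O(t^4).\]
It follows that $y_5$ does not survive. So $M$ is a quotient of the kernel of $\SL_2(\F[t]/(t^3))\to\SL_2(\F)$, and it has exponent $3$ and class at most $2$.

The three commutators $[y^{(a)}(1),y^{(a+1)}(1)]$ generate $M'$ and are conjugate under $X$. The group $(\F^\times)^\F$ acts on them through the three distinct characters $\lambda_a\lambda_{a+1}$. So they are all trivial or they are independent, and $|M|$ is $3^3$ or $3^6$. In the first case $x_3$ survives and $y_3$ does not. In the second, $x_5$ survives and $y_5$ does not. By the table, the truncation is the one composed with $\tau$, and $k=3$ or $k=7$. In other words, $M$ is the subgroup $M_X$ of $U_3$ or of $U_7$.

Conversely, in these two cases $M$ has exponent $3$, and it is either abelian of order $3^3$ or of class at most $2$ and order $3^6$. Comparing orders, it is the free group on the three elements $y^{(a)}(1)$ in the corresponding variety. So every signed permutation of these elements extends to an automorphism, and $M$ is loose. By Subsection~\ref{subsec:M}, the stabilizer $N_v$ is exactly this group of signed permutations.
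\end{proof}

\begin{proposition}\label{prop:normal}
If $(k,q)$ is $(3,3)$ or $(7,3)$, then $\Aut CD(k,q)=M_X\rtimes(C_2\wr\Sym(3))$. In all other cases with $q\geq3$, we have $\Aut CD(k,q)=U_k\rtimes\widehat A(U_k)$.
\end{proposition}

\begin{proof}
For $q\geq5$, Lemma~\ref{lem:d} gives $d_X,d_Y\leq q-2$. So the second assertion follows from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:small}.

In the two exceptional cases, the normalizer of $M_X$ in $G$ has order $48|M_X|=16|U|$, while $|A(U)|\leq|\Aut X|\,|\Aut Y|=4$. So $U$ is not normal in $G$. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:small} now give $O_3(G)=M_X$, and $G$ is as stated. This characteristic subgroup of $G$ is transitive on only one of the two parts, so no automorphism exchanges them.
\end{proof}

\section{The edge stabilizer}\label{sec:stabilizer}

The group $A_0=T\rtimes\Aut(\F)$, of order $e(q-1)^2$, acts on $\mathcal A_k$ by ring automorphisms. It acts on $U=U_k$ by
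\[x(a)\mapsto x(\lambda a^\sigma),\qquad y(b)\mapsto y(\mu b^\sigma),\]
so $A_0\leq A(U_k)$. For the reverse inclusion we use the commutator map in a quotient of class $2$.

For $I\subseteq\ZZ/e$, let $\mathcal K_I$ be the kernel of the map $\F\otimes_{\F_p}\F\to\F^I$ given by $a\otimes b\mapsto(ab^{p^i})_{i\in I}$. The next lemma is the known description of the automorphisms of a Gabidulin code \cite{She16}. We include a proof by idealizers, in the manner of \cite{LN16}.

\begin{lemma}\label{lem:bilinear}
Suppose that $I$ is nonempty and is not invariant under any nonzero translation. If $\alpha,\beta\in\GL_{\F_p}(\F)$ and $\alpha\otimes\beta$ preserves $\mathcal K_I$, then $\alpha(a)=\lambda a^\sigma$ and $\beta(b)=\mu b^\sigma$ for some $\lambda,\mu\in\F^\times$ and $\sigma\in\Aut(\F)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Frobenius map, so that $\End_{\F_p}(\F)=\bigoplus_{i\in\ZZ/e}\F\varphi^i$. The linear forms on $\F\otimes\F$ are the maps $a\otimes b\mapsto\Tr(af(b))$ with $f\in\End_{\F_p}(\F)$. Those vanishing on $\mathcal K_I$ correspond to $\mathcal G=\bigoplus_{i\in I}\F\varphi^i$. The hypothesis thus reads $\alpha^*\mathcal G\beta=\mathcal G$, where $\alpha^*$ is the adjoint of $\alpha$ for the trace form.

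If $f=\sum f_j\varphi^j$ satisfies $f\mathcal G\subseteq\mathcal G$ or $\mathcal Gf\subseteq\mathcal G$, then $I+j=I$ whenever $f_j\neq0$. So each of these two conditions characterizes the subfield $\F$ of $\End_{\F_p}(\F)$. Hence $\alpha^*$ and $\beta$ normalize $\F$, that is, they are semilinear. Writing $\alpha=\lambda\varphi^i$ and $\beta=\mu\varphi^j$, we obtain $I-i+j=I$, and so $i=j$.
\end{proof}

\begin{lemma}\label{lem:char}
If $q$ is odd or $k\notin\{3,4\}$, then the kernel $U\cap\overline P_3$ of $U_k\to U_2$ is characteristic in $U_k$.
\end{lemma}

\begin{proof}
It is trivial for $k=2$, and it is $\gamma_3(U)$ for odd $q$. Let $q$ be even and $k\geq5$, so that $h_4$ survives. An element of $U'=U\cap\overline P_2$ has the form $g=1+cs^2+O(s^3)$ with $c\in\F$, and $g^2=1+(g-1)^2$. If $c=0$, then $g^2\in\overline P_6=\gamma_4(U)$. Otherwise $g^2\equiv h_4(c^2)\not\equiv1$ modulo $\overline P_5$. Thus $U\cap\overline P_3=\{g\in U'\mid g^2\in\gamma_4(U)\}$.
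\end{proof}

\begin{proposition}\label{prop:A}
If $(k,q)$ is $(3,4)$, $(4,4)$ or $(4,8)$, then $\widehat A(U_k)=\GL_e(2)\wr C_2$. Otherwise $A(U_k)=A_0$.
\end{proposition}

\begin{proof}
An element of $\widehat A(U)$ is determined by its restrictions to $X$ and $Y$. Suppose first that $k=2$, or that $q$ is even and $k\in\{3,4\}$. Then $U$ has class $2$, so it is the quotient of $(X*Y)/\gamma_3(X*Y)$ by the kernel of the commutator map $X\otimes Y\to U'$. Hence a pair of isomorphisms, preserving or exchanging $X$ and $Y$, extends to $U$ exactly when the induced map on $X\otimes Y$ preserves this kernel.

By \eqref{eq:xy} and \eqref{eq:class2}, the kernel is $\mathcal K_I$ with
\[I=\{0\}\ \text{ for }k=2,\qquad I=\{0,1\}\ \text{ for }k=3,\qquad I=\{-1,0,1\}\ \text{ for }k=4.\]
A nonempty interval in $\ZZ/e$ is invariant under a nonzero translation only if $e\geq2$ and it is all of $\ZZ/e$. This happens precisely for the three listed pairs. There $\mathcal K_I=0$, so every pair of isomorphisms extends. In the other cases Lemma~\ref{lem:bilinear} gives $A(U_k)=A_0$.

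For all remaining $(k,q)$, Lemma~\ref{lem:char} embeds $A(U_k)$ in $A(U_2)=A_0$.
\end{proof}

\begin{proposition}\label{prop:swap}
The group $U_k$ has an automorphism exchanging $X$ and $Y$ if and only if $k\not\equiv3\pmod4$, or $k=3$ and $q$ is even. In the first case $\tau$ induces one. In the second case one is given by $x(a)\mapsto y(a)$, $y(b)\mapsto x(b^2)$.
\end{proposition}

\begin{proof}
If $k\not\equiv3\pmod4$, the kernel of $P\to W_k$ is one of the groups $P_n$, so it is stable under $\tau$. If $k=3$ and $q$ is even, the given assignment changes the commutator $(ab,ab^2)$ into $(ab^2,(ab)^2)$. So it preserves $\mathcal K_{\{0,1\}}$ and extends to $U_3$.

Now let $k\equiv3\pmod4$, with $q$ odd or $k\geq7$, and suppose that $\theta\in\Aut U_k$ exchanges $X$ and $Y$. By Lemma~\ref{lem:char} it descends to $U_2$, where it differs from $\tau$ by an element of $A(U_2)=A_0$. So we may assume that $\theta$ exchanges $x(a)$ and $y(a)$ for all $a$. The projection $U_{k+1}\to U_k$ then intertwines $\tau$ and $\theta$, so its kernel is stable under $\tau$. Put $n=(k+3)/2$. By Lemma~\ref{lem:series}, $x_n(1)$ and $y_n(1)$ belong to $U_{k+1}$. They are exchanged by $\tau$, and only the first lies in the kernel, a contradiction.
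\end{proof}

\section{The full group and Erskine's conjecture}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\geq2$, let $q=p^e$ and put $m=k-\lfloor(k+2)/4\rfloor+1$.

If $q=2$, then $CD(k,2)$ is a cycle whose length $|U_k|$ is the least power of $2$ greater than $k+3$, and its automorphism group is dihedral.

If $q\geq3$, then $|U_k|=q^{m+1}$, except that $|U_k|=4^m$ for $q=4$ and $k\geq4$. With $A_0=(\F^\times)^2\rtimes\Aut(\F)$, the group $\Aut CD(k,q)$ is:
\begin{enumerate}[(i)]
\item $M_X\rtimes(C_2\wr\Sym(3))$, of order $1296$ or $34992$, if $(k,q)$ is $(3,3)$ or $(7,3)$ respectively;
\item $U_k\rtimes(\GL_e(2)\wr C_2)$, if $(k,q)$ is $(3,4)$, $(4,4)$ or $(4,8)$;
\item $U_k\rtimes((\F^\times)^2\rtimes C_{2e})$, if $k=3$ and $q\geq8$ is even;
\item $U_k\rtimes A_0$, in all other cases with $k\equiv3\pmod4$;
\item $U_k\rtimes(A_0\rtimes\langle\tau\rangle)$, in all other cases with $k\not\equiv3\pmod4$.
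\end{enumerate}
For every $q$, we have $\Aut D(k,q)\cong\Aut CD(k,q)\wr\Sym(q^{k+1}/|U_k|)$.
\end{theorem}

\begin{proof}
For $q\geq3$, combine Lemma~\ref{lem:series} with Propositions~\ref{prop:normal}, \ref{prop:A} and~\ref{prop:swap}. In (iii), the square of the automorphism given in Proposition~\ref{prop:swap} is the Frobenius map, which accounts for the factor $C_{2e}$.

For $q=2$, the connected $2$-regular graph $\Gamma(U_k)$ is a cycle of length $|U_k|$. The group $U_k$ is dihedral, so this length is twice the order of $g=(1+\xi)(1+\eta)$. The lowest term of $g^{2^j}-1=(g-1)^{2^j}$ is the sum of the two alternating words of length $2^j$, the first of which has index $2^{j+1}-3$. So $g^{2^j}=1$ exactly when $2^{j+1}>k+3$.

The last assertion follows from Lemma~\ref{lem:model}.
\end{proof}

For odd $q>3$ only the cases (iv) and (v) occur, and we obtain the following.

\begin{corollary}[Erskine's conjecture]
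Formula \eqref{eq:erskine} holds for every odd prime power $q>3$ and every $k\geq2$. It also holds for even $q\geq8$ and $k\neq3$, with the single exception $(k,q)=(4,8)$.\qed
\end{corollary}

\begin{corollary}\label{cor:semisym}
The graphs $D(k,q)$ and $CD(k,q)$ fail to be vertex-transitive exactly when $q\geq3$, $k\equiv3\pmod4$, and $q$ is odd or $k\geq7$.\qed
\end{corollary}

\begin{remark}
The arXiv version of \cite{LW26} states in Section~6.2.3 that $D(k,q)$ has a polarity when $k$ or $q$ is even. We have not used this statement, and Corollary~\ref{cor:semisym} shows that the parity of $q$ alone is not sufficient. The asymmetry can be seen directly for $k=7$ and even $q\geq4$: by \eqref{eq:higher}, the subgroup $[X,U_7']$ has order $q$, while $[Y,U_7']$ has order $q^2$.
\end{remark}

\end{document}
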